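# Quantum Bäcklund Transformations for the Trigonometric Gaudin Magnet of Any Simple Lie Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the Bäcklund transformation of the trigonometric Gaudin magnet, for every simple Lie algebra and every coweight. The quantum map is conjugation by a Baxter operator, given in closed form as a finite ordered product of rank-one factors. We prove that these operators are polynomial, commute, and satisfy the Baxter equation. Their classical limit is the dressing by a rational Darboux matrix with the *spectrality* property; for $\mathfrak{sl}_2$ it is the transformation of Ragnisco and Zullo. Some open questions are listed at the end.

## 1 Introduction

For a finite-dimensional integrable system, a Bäcklund transformation is a canonical map that preserves the integrals. It acts on the Lax matrix through a Darboux matrix $D$:
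$$\tilde L(z)D(z)=D(z)L(z).$$
The spectrality property of Kuznetsov and Sklyanin [1] ties its parameter to a point of the spectral curve. For the $\mathfrak{sl}_2$ Gaudin magnet such maps were found in the rational case by Hone, Kuznetsov and Ragnisco [2], in the trigonometric case by Ragnisco and Zullo [3, 4], and in the elliptic case by Zullo [5]. Their classical counterparts for other groups are the symplectic Hecke correspondences [6].

Since the work of Pasquier and Gaudin [7], the quantum version of a Bäcklund transformation has been understood to be a Baxter operator; see also [8]. For spin chains these operators are traces over infinite-dimensional auxiliary modules [9, 10]. For Gaudin models their eigenvalues can be recovered from the description of the spectrum by opers [11, 12], and Chervov and Talalaev asked for a construction directly in the algebra of observables [13]. Etingof, Frenkel and Kazhdan realized the $\mathfrak{sl}_2$ operator by means of Hecke operators [14]. We know of no closed formula for a general simple Lie algebra.

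Here we give such a formula, in all types including $G_2$, $F_4$ and $E_8$. For a dominant coweight $\lambda$ it reads
$$Q_\lambda(\xi)=\Big(\prod_{\alpha>0}\ \prod_{0\le k<(\alpha,\lambda)}P_{\alpha,k}\Big)\,u^{-\lambda},\qquad u=1-z/\xi ,$$
where $P_{\alpha,k}$ is the terminating sum (6) and the order of the factors is specified in Section 3. Theorems 1 and 2 show that this is a Baxter operator. Theorem 3 shows that it quantizes the Bäcklund transformation, so that the map of [3] appears as its classical limit in rank one.

The product itself has a known origin. Its factors are those of the extremal projector [15], and it is a specialization of the dynamical difference operator of Tarasov and Varchenko [16]. The compatibility of that operator with the trigonometric KZ equations was proved in [16] and, for all types, by Etingof and Varchenko [17]. Our starting observation is that it *becomes the Baxter operator* when it is taken at the critical level, centered at the Bäcklund parameter $\xi$, with zero weight placed there. We include a proof of the intertwining property that we need.

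## 2 The trigonometric Gaudin magnet

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a complex simple Lie algebra, and write $S=S^-+S^0+S^+$ accordingly. Put $\mathfrak b_\pm=\mathfrak h\oplus\mathfrak n_\pm$, and let $N_\pm\subset B_\pm$ be the corresponding subgroups of the adjoint group. An invariant form identifies $\mathfrak h$ with $\mathfrak h^*$. Let $h_a$ be an orthonormal basis of $\mathfrak h$ and $\rho$ the half-sum of the positive roots. For $\alpha>0$ choose root vectors $e_\alpha$ and $f_\alpha=e_{-\alpha}$ with $(e_\alpha,f_\alpha)=1$, and put $c_\alpha=(\alpha,\alpha)/2$, $\alpha^\vee=\alpha/c_\alpha$.

The classical magnet has spins $S_1,\dots,S_N\in\mathfrak g$ at distinct nonzero points $z_j$, and an external field $\theta\in\mathfrak h$. The bracket is $\{(x,S_j),(y,S_l)\}=\delta_{jl}([x,y],S_j)$, so a function $\Phi$ generates the flow $\dot S_j=[\nabla_j\Phi,S_j]$. The Lax matrix is
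$$L(z)=\nu+\sum_jM_j(z),\qquad M_j(z)=S_j^++\frac{z_jS_j}{z-z_j},\tag{1}$$
with $\nu=\theta+\frac12J$ and $J=\sum_jS_j^0$. Note that $L(\infty)\in\nu+\mathfrak n_+$ and $L(0)\in\mathfrak b_-$. Since $\mathfrak n_+\cap\mathfrak b_-=0$, we have:

**(R)** A rational function with simple poles at the $z_j$, whose value at $\infty$ lies in $\mathfrak n_+$ and whose value at $0$ lies in $\mathfrak b_-$, is determined by its residues.

For regular $\nu$ the Lax matrix can be diagonalized near $\infty$:
$$L=g\,\Gamma g^{-1},\qquad g(\infty)\in N_+,\qquad \Gamma(z)=\nu+\sum_{n\ge1}\Gamma_nz^{-n},\quad\Gamma_n\in\mathfrak h .$$
The series $\Gamma$ is unique, and $g$ is unique up to a right factor with values in the torus. The same holds for formal series in $1/z$.

To obtain the model of [3], take $\mathfrak g=\mathfrak{sl}_2$, $\theta=0$, $z=\zeta^2$, $z_j=\zeta_j^2$ and
$$S_j=\begin{pmatrix}s_j^3&\zeta_js_j^-\\ s_j^+/\zeta_j&-s_j^3\end{pmatrix}.$$
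The Lax matrix of [3], with spectral parameter $\zeta$, is then $2i\,\zeta^{-\sigma_3/2}L(\zeta^2)\zeta^{\sigma_3/2}$.

The quantum magnet acts on $V=V_1\otimes\dots\otimes V_N$, where $V_j$ is finite-dimensional and irreducible with highest weight $\Lambda_j$. Put
$$\Omega^\pm=\tfrac12\sum_ah_a\otimes h_a+\sum_{\alpha>0}e_{\pm\alpha}\otimes e_{\mp\alpha},\qquad \Omega=\Omega^++\Omega^- .$$
The commuting Hamiltonians are
$$K_j=\theta^{(j)}+\sum_{l\ne j}r_{jl}(z_j,z_l),\qquad r(u,v)=\frac{u\Omega^++v\Omega^-}{u-v}=\frac{u\,\Omega}{u-v}-\Omega^- .\tag{2}$$
Let $C_j$ be the Casimir operator at site $j$, and $E_\alpha=\sum_le_\alpha^{(l)}$. Summing $\Omega^-_{jl}$ over $l\neq j$ gives, on the weight space $V[\mu]$,
$$K_j=\sum_{l\ne j}\frac{z_j\Omega_{jl}}{z_j-z_l}+\tfrac12C_j+\big(\theta-\tfrac12\mu-\rho\big)^{(j)}-\sum_{\alpha>0}f_\alpha^{(j)}E_\alpha .\tag{3}$$
This identity holds for any tensor product of weight modules.

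We use the standard description of this model as a rational magnet with one more site (see [18]). In the quantum case put
$$z_0=0,\qquad\Lambda_0=\theta-\tfrac12\mu-\rho,\qquad\nu=\Lambda_0+\mu=\theta+\tfrac12\mu-\rho .$$
Let $V_0$ be the contragredient Verma module of highest weight $\Lambda_0$, and $W=V_0\otimes V$. Let $\mathrm{Sing}\subset W[\nu]$ be the subspace killed by $\mathfrak n_+$. Since $V_0$ is cofree over $\mathfrak n_+$, taking the component along its highest vector is an isomorphism $\pi:\mathrm{Sing}\to V[\mu]$.

The rational Hamiltonians on $W$ are $H_j=\sum_{l\ne j}\Omega_{jl}/(z_j-z_l)$, with $0\le j,l\le N$. For $\psi\in\mathrm{Sing}$ we have $\pi f_\alpha^{(0)}\psi=0$ and $e_\alpha^{(0)}\psi=-\sum_{l\ge1}e_\alpha^{(l)}\psi$. Comparison with (3) gives
$$\pi\big(z_jH_j+\tfrac12C_j\big)\psi=K_j\pi\psi,\qquad j\ge1.\tag{4}$$

A current $x\varphi(z)$ acts on $W$ and on $V$ as $\sum_j\varphi(z_j)x^{(j)}$. Write $\mathfrak g[z]=\mathfrak i\oplus\mathfrak b_+$, where $\mathfrak i=\mathfrak n_-\oplus z\mathfrak g[z]$. Define the *normal form* ${:}X{:}$ of $X\in U(\mathfrak g[z])=U(\mathfrak i)U(\mathfrak b_+)$ by letting the right factor act on a highest vector of weight $\nu$. The projection $\pi$ commutes with $\mathfrak i$. Hence, for $X$ of weight zero,
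$$\pi X\psi={:}X{:}\,\pi\psi,\qquad\psi\in\mathrm{Sing}.\tag{5}$$
These normal forms lie in the algebra $\mathcal A=\mathbb C(\nu)\otimes U(\mathfrak i)^{\mathfrak h}$, which does not depend on the chain.

## 3 The Baxter operator

Call $\nu$ *nonresonant* if no $(\nu+\rho,\alpha^\vee)$ with $\alpha>0$ is a negative integer. For $\theta=0$ this includes all dominant $\mu$. Put $u=1-z/\xi$, $u_j=1-z_j/\xi$, and
$$P_{\alpha,k}=\sum_{n\ge0}\frac{(-1)^n\,(f_\alpha u^k)^n\,(e_\alpha u^{-k})^n}{n!\,\prod_{m=1}^n\big((\nu+\rho,\alpha)+mc_\alpha\big)} .\tag{6}$$
On $W[\nu]$ this sum is finite.

Let $\lambda$ be a dominant coweight. Choose a small, generic, strictly dominant real $\varepsilon\in\mathfrak h$. Order the pairs $(\alpha,k)$ with $\alpha>0$ and $0\le k<(\alpha,\lambda)$ by increasing values of
$$\frac{k+(\alpha,\varepsilon)}{(\alpha,\lambda)} .$$
These values are distinct, and the order refines the order by $k/(\alpha,\lambda)$. Call the corresponding operators (6), in this order, $P_1,\dots,P_\ell$, and set
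$$B=P_1\cdots P_\ell\,u^{-\lambda},\qquad u^{-\lambda}=\exp\sum_{n\ge1}\frac{\lambda z^n}{n\xi^n},\qquad Q_\lambda(\xi)={:}B{:}\,.\tag{7}$$

The coefficient of $\xi^{-m}$ in $B$ has degree $m$ in $z$. In each degree the weights of $U(\mathfrak i)$ are bounded above, so only finitely many terms contribute to its normal form. Thus $Q_\lambda\in\mathcal A[[\xi^{-1}]]$, and its constant term is $1$. By (5), it acts on $V[\mu]$ as the expansion of $\pi B\pi^{-1}$. Its poles in $\nu$ lie on the resonant hyperplanes, so it suffices to prove identities for generic $\nu$.

We first show that $B$ commutes with a trigonometric model on $W$ written in the variable $u$. For real $x\in\mathfrak h$ on which no root is integral, put
$$r^x(u,v)=\frac{u+v}{2(u-v)}\sum_ah_a\otimes h_a+\sum_\beta\Big(\frac uv\Big)^{\lceil(\beta,x)\rceil}\frac v{u-v}\,e_\beta\otimes e_{-\beta},$$
where $\beta$ runs over all roots. On $W[\nu]$ define
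$$K_j^x=\big(\tfrac12\nu+\rho\big)^{(j)}+\sum_{l\ne j}r^x_{jl}(u_j,u_l),\qquad0\le j\le N.$$
Then $r^\varepsilon=r$ and $u^{-\lambda}K_j^\varepsilon=K_j^{\varepsilon-\lambda}u^{-\lambda}$.

Move $x$ along the segment from $\varepsilon-\lambda$ to $\varepsilon$. It crosses the walls $(\alpha,x)=-k$ one at a time, in the order $P_\ell,\dots,P_1$. We claim that at each crossing
$$P_{\alpha,k}\,K_j^{\rm before}=K_j^{\rm after}\,P_{\alpha,k}.\tag{8}$$

Grade the loop algebra by giving $e_\beta v^m$ the degree $m-(\beta,x)$ and $h_av^m$ the degree $m$. Expanding for $|v|<|u|$, we see that $r^x$ is $\frac12\sum_a h_a\otimes h_a$ plus the canonical tensor pairing the positive degrees with the negative ones.

On the wall, the subalgebra of degree zero is spanned by $\mathfrak h$, $e_\alpha u^{-k}$ and $f_\alpha u^k$. The canonical tensor $\mathcal R$ of the grading on the wall is invariant under this subalgebra, since each finite-dimensional graded piece is a module over it. On the two sides of the wall,
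$$r^{\rm before}=\mathcal R+\tfrac12\sum_ah_a\otimes h_a+f_\alpha u^k\otimes e_\alpha v^{-k},$$
$$r^{\rm after}=\mathcal R+\tfrac12\sum_ah_a\otimes h_a+e_\alpha u^{-k}\otimes f_\alpha v^k .$$

Let $E,F$ be the operators by which $e_\alpha u^{-k}$ and $f_\alpha u^k$ act on $W$, and let $e,f$ be their summands at site $j$. Put $h=\alpha^{(j)}$, $c=c_\alpha$ and $b=(\nu+\rho,\alpha)+c$. Summing over $l\ne j$ gives
$$K_j^{\rm before}=I+(\nu+\rho+\tfrac12\alpha)^{(j)}+fE,\qquad K_j^{\rm after}=I+(\nu+\rho+\tfrac12\alpha)^{(j)}+Fe .$$
Here
$$I=\sum_{l\neq j}\mathcal R_{jl}-\tfrac12\Big(\sum_a(h_a^{(j)})^2+ef+fe\Big)$$
commutes with $E$ and $F$. So does the component of $(\nu+\rho+\frac12\alpha)^{(j)}$ orthogonal to $\alpha$. The remaining component is $bh/2c$, so (8) reduces to
$$P(2cfE+bh)=(2cFe+bh)P,\qquad P=\sum_na_nF^nE^n,$$
where $a_n$ are the coefficients in (6). We use the commutation rules
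$$E^nf=fE^n+nhE^{n-1}-cn(n-1)eE^{n-2},\qquad E^nh=hE^n-2cn\,eE^{n-1},$$
$$eF^n=F^ne+nF^{n-1}h-cn(n-1)F^{n-2}f,\qquad hF^n=F^nh-2cnF^{n-1}f .$$
The difference of the two sides becomes
$$2c\sum_{n\ge1}\big[a_{n-1}+n(b+(n-1)c)a_n\big]\big(F^{n-1}fE^n-F^neE^{n-1}\big),$$
and every square bracket vanishes. This proves (8). Hence $B$ commutes with all $K_j^\varepsilon$.

Next we show that $B$ preserves $\mathrm{Sing}$. Apply (3) to $W[\nu]$, with points $u_j$ and field $\frac12\nu+\rho$. The Cartan term drops out:
$$K_j^\varepsilon=(z_j-\xi)H_j+\tfrac12C_j-\sum_{\alpha>0}f_\alpha^{(j)}E_\alpha ,\tag{9}$$
where $E_\alpha$ now includes site $0$. Since $\sum_jH_j=0$, the operator $B$ commutes with
$$\Xi=\sum_{j=0}^Nu_j^{-1}\big(\tfrac12C_j-K_j^\varepsilon\big)=\sum_{\alpha>0}(f_\alpha u^{-1})E_\alpha .$$
Clearly $\mathrm{Sing}\subset\ker\Xi$.

At $\xi=\infty$ we have $2\Xi=C-(\nu,\nu+2\rho)$, where $C$ is the total Casimir operator. A nonsingular vector in this kernel would generate under $\mathfrak n_+$ a singular vector of some weight $\nu+\gamma$, $\gamma>0$, with the same value of $C$. This forces $2(\nu+\rho,\gamma)+(\gamma,\gamma)=0$, which fails for generic $\nu$.

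Thus $\ker\Xi=\mathrm{Sing}$ at $\xi=\infty$. By semicontinuity of rank, the same holds for large $\xi$. So $B$ preserves $\mathrm{Sing}$, and by (9) it commutes there with every $H_j$. By (4), $Q_\lambda(\xi)$ commutes with every $K_j$.

It remains to study the dependence on $\xi$. Put $m_\lambda=(\lambda,\Lambda_1+\dots+\Lambda_N-\mu)$ and normalize the operator as
$$Y_\lambda(\xi)=\xi^{m_\lambda}\prod_{j=1}^Nu_j^{(\lambda,\Lambda_j)}\,Q_\lambda(\xi)=\pi P_1\cdots P_\ell\,T\,\pi^{-1},\qquad T=\prod_{j=0}^N(\xi-z_j)^{(\lambda,\Lambda_j)-\lambda^{(j)}} .\tag{10}$$
The exponents in $T$ are nonnegative integers. In (6) we may replace $u$ by $\xi-z$. So $Y_\lambda$ is rational, and its finite poles can lie only at $z_0,\dots,z_N$.

Fix $j$. Let $\mathcal F_t$ be the space of $W$-valued rational functions of $\xi$ with the following property: for each $\gamma$, the component of weight $\Lambda_j-\gamma$ at site $j$ vanishes at $z_j$ to order at least $t(\lambda,\gamma)$. Since $(\lambda,\gamma)\ge0$, these spaces grow as $t$ decreases.

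We have $T\psi\in\mathcal F_1$. Both $e_\alpha(\xi-z)^{-k}$ and $f_\alpha(\xi-z)^k$ preserve $\mathcal F_t$ for $t=k/(\alpha,\lambda)$. This number does not increase as we pass from $P_\ell$ to $P_1$. The result therefore lies in $\mathcal F_0$ and has no pole at $z_j$. Together with $Q_\lambda(\infty)=1$, this completes the proof of the first theorem.

**Theorem 1.** *For every simple $\mathfrak g$, every dominant coweight $\lambda$ and every nonresonant $\nu$, the operator $Y_\lambda(\xi)$ on $V[\mu]$ is a monic polynomial in $\xi$ of degree $m_\lambda$. It commutes with $K_1,\dots,K_N$.*

The irreducible module of highest weight $\Lambda_0$ is a submodule of $V_0$, and dominant weights $\nu$ are nonresonant. So $P_1\cdots P_\ell T$ also serves for the rational magnet, on the singular vectors of any tensor product of finite-dimensional irreducible modules.

For $\mathfrak{sl}_2$, with $(\alpha,\alpha)=2$ and $\lambda=\alpha/2$, there is a single factor. Put $\tilde E=\sum_jz_je_\alpha^{(j)}$. Then $ET=T(\xi E-\tilde E)$, and on $V[\mu]$ formula (10) becomes
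$$Y(\xi)=\sum_{n\ge0}\frac{F^n\,T\,\tilde E^n}{n!\,s(s+1)\cdots(s+n-1)},\qquad s=\big(\theta+\tfrac12\mu,\alpha\big)+1,$$
where now only the sites $j\ge1$ appear.

## 4 The Baxter equation

Let $\mathcal Z\subset\mathcal A$ be the subalgebra of elements that commute with the $K_j$ in every chain, identically in $\theta$. It contains the coefficients of all $Q_\lambda$. We now show that an element of $\mathcal Z$ is determined by its eigenvalue on the *vacuum*, the product of the highest vectors. Passing to a Poisson centralizer for such a purpose is an idea used by Rybnikov [19].

Order the factors in $U(\mathfrak i)$ as $\mathfrak n_-[z]$, $z\mathfrak h[z]$, $z\mathfrak n_+[z]$, and keep only the purely Cartan terms. This is the Harish-Chandra homomorphism
$$\mathrm{hc}:\mathcal A\to\mathbb C(\nu)\otimes S(z\mathfrak h[z]).$$
The vacuum eigenvalue of $q$ is $\mathrm{hc}(q)$ evaluated at $hz^n\mapsto\sum_jz_j^n(h,\Lambda_j)$. These eigenvalues, for all chains, determine $\mathrm{hc}(q)$, by the Vandermonde determinant and the Zariski density of dominant weights. The vacuum is killed by every $e_\alpha u^{-k}$, so
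$$\mathrm{hc}(Q_\lambda)=u^{-\lambda}.\tag{11}$$

Filter $\mathcal A$ by the Poincaré–Birkhoff–Witt degree plus the degree of the rational coefficient in $\nu$. The leading symbol $\sigma(q)$ is a torus-invariant function of a series
$$L=\nu+\sum_{n\ge0}X_nz^{-n}\in\nu+\mathfrak j,\qquad\mathfrak j=\mathfrak n_+\oplus z^{-1}\mathfrak g[[z^{-1}]],$$
the symbol of $yz^n$ being $(y,X_n)$. In a given chain, this series is the expansion of (1).

Let $q\in\mathcal Z$, and treat $\nu$ as an independent central parameter, so that $\theta=\nu+\rho-\frac12J$. Finite-dimensional modules separate the elements of $U(\mathfrak g)^{\otimes N}$. Hence $[q,K_j]=0$ holds in $\mathbb C(\nu)\otimes U(\mathfrak g)^{\otimes N}$. It follows that $\sigma(q)(L)$ Poisson commutes with the symbol of $K_j$, which is
$$\kappa_j=\big(L_j(z_j),S_j\big)-\tfrac12(S_j^0,S_j^0),\qquad L_j=L-M_j .$$
Its gradients are
$$\nabla_j\kappa_j=L_j(z_j)-S_j^0,\qquad\nabla_l\kappa_j=-M_j(z_l)-S_j^0\quad(l\ne j).$$
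The common term $-S_j^0$ is a torus rotation and does not affect $\sigma(q)$. The remaining terms give $\dot L=[L,M_j]$, because both sides have the same residues and satisfy (R).

The function $\sigma(q)$ involves only finitely many coefficients $X_0,\dots,X_n$. Keep $M_j$ fixed and add $n+1$ further sites. By the Vandermonde determinant, these coefficients can then be given arbitrary values. For the same reason the series $M_j$, for all choices of $S_j$ and $z_j$, span $\mathfrak j$ modulo $z^{-n-1}$. So $\sigma(q)$ is invariant under conjugation by $\exp\mathfrak j$, and therefore
$$\sigma(q)(L)=\sigma(q)(\Gamma).\tag{12}$$
In particular, if $q\neq0$, the restriction of $\sigma(q)$ to $\mathfrak h$-valued series is nonzero. This restriction is the part of $\mathrm{hc}(q)$ of degree $\deg q$. We conclude that *$\mathrm{hc}$ is injective on $\mathcal Z$ and preserves degrees.*

It follows that $\mathcal Z$ is commutative. By (11), $Q_\lambda$ does not depend on $\varepsilon$, and $Q_\lambda Q_{\lambda'}=Q_{\lambda+\lambda'}$. We use this rule to define $Q_\lambda$ for all coweights. Taking logarithms, we obtain $\chi_n\in\mathfrak h\otimes\mathcal Z$ such that
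$$\log Q_\lambda(\xi)=\sum_{n\ge1}\frac{(\lambda,\chi_n)}{n\xi^n},\qquad\mathrm{hc}(\lambda,\chi_n)=\lambda z^n .$$
For $\lambda\ne0$, degree preservation and (12) give
$$\deg(\lambda,\chi_n)=1,\qquad\sigma(\lambda,\chi_n)=(\lambda,\Gamma_n).\tag{13}$$
Moreover, every $q\in\mathcal Z$ is recovered from $\mathrm{hc}(q)$ by the substitution $hz^n\mapsto(h,\chi_n)$.

Let $\alpha_i$ be the simple roots and $Y_i$ the operators (10) for the fundamental coweights. Differentiating (10) gives
$$\chi(\xi):=\frac\nu\xi+\sum_{n\ge1}\frac{\chi_n}{\xi^{n+1}}=\sum_{j=0}^N\frac{\Lambda_j}{\xi-z_j}-\sum_i\alpha_i\,\frac{Y_i'(\xi)}{Y_i(\xi)} .$$

Now consider the generating function of the Hamiltonians,
$$t(\xi)=\sum_{j=0}^N\frac{C_j}{2(\xi-z_j)^2}+\sum_{j=1}^N\frac{K_j-\frac12C_j}{\xi(\xi-z_j)},\qquad C_j=(\Lambda_j,\Lambda_j+2\rho).$$
By (4), it corresponds under $\pi$ to $\frac12\sum_{j,l=0}^N\Omega_{jl}/\big((\xi-z_j)(\xi-z_l)\big)$, where $\Omega_{jj}=C_j$. The Laurent coefficients of the latter at $\infty$ are invariant quadratic elements of $U(\mathfrak g[z])$. Their normal forms lie in $\mathcal Z$, because the $K_j$ commute.

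On the vacuum, $Y_i=1$, and a direct substitution gives $t=\frac12(\chi,\chi)-(\rho,\chi')$. By injectivity of $\mathrm{hc}$, this equality holds as an operator identity.

**Theorem 2.** *The operators $Y_\lambda(\xi)$ are independent of $\varepsilon$, commute for all $\lambda$ and $\xi$, and satisfy $Y_\lambda Y_{\lambda'}=Y_{\lambda+\lambda'}$. For nonresonant $\nu$, the Baxter equation*
$$t(\xi)=\tfrac12\big(\chi(\xi),\chi(\xi)\big)-\big(\rho,\chi'(\xi)\big)\tag{14}$$
*holds on all of $V[\mu]$. The algebra $\mathcal Z$ is freely generated over $\mathbb C(\nu)$ by the components of the $\chi_n$.*

The higher Hamiltonians of [11] come from invariant elements of $U(\mathfrak g[z])$ and commute with the $H_j$. Their normal forms thus belong to $\mathcal Z$, and the same substitution expresses them through the $Y_i$.

On a joint eigenvector, let $w\notin\{z_0,\dots,z_N\}$ be a simple zero of the eigenvalue of $Y_i$ that is not a zero of the other eigenvalues. The left side of (14) is regular at $w$. Its residue there gives the Bethe equation
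$$\Big(\alpha_i,\ \chi(\xi)+\frac{\alpha_i}{\xi-w}\Big)\Big|_{\xi=w}=0 .$$
No completeness of the Bethe ansatz has been assumed.

## 5 The Darboux matrix

To take the classical limit, let $\mathcal W$ be $\mathbb C[\theta]\otimes U(\mathfrak g)^{\otimes N}$ with the elements $(\theta+\frac12J,\alpha)+c$ inverted, for all $\alpha>0$ and $c\in\mathbb C$. They generate an Ore set, since moving one past a weight vector only changes $c$. Give $\theta$ and the spins degree one. The associated graded algebra is the Poisson algebra of the classical magnet on the set where $\theta+\frac12J$ is regular. The substitution $\nu=\theta+\frac12J-\rho$ maps the coefficients of $Q_\lambda$ into $\mathcal W$ without raising degrees.

Take any coweights $\lambda_1,\dots,\lambda_p$ and put
$$Q=\prod_iQ_{\lambda_i}(\xi_i),\qquad d(z)=\prod_i(1-z/\xi_i)^{-\lambda_i}.$$
The coefficients of $Q$ have growing degrees, but by (13) those of $\log Q$ have degree at most one. Hence $X\mapsto Q^{-1}XQ=e^{-\operatorname{ad}\log Q}X$ preserves the filtration. On symbols it induces the time-one map $\mathcal B$ of the Hamiltonian
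$$\Phi=\sum_i\sum_{n\ge1}\frac{(\lambda_i,\Gamma_n)}{n\xi_i^n}=\oint_{|z|=R}\big(\log d(z),\Gamma(z)\big)\frac{dz}{2\pi\mathrm i\,z}.\tag{15}$$

We work near a point with regular $\nu$. Choose $R>\max|z_j|$ so that $g$ is holomorphic for $|z|\ge R$ throughout a neighborhood of this point, and take $|\xi_i|>R$. The vector field is uniformly small for large $\xi_i$. So the flow exists up to time one, and it is holomorphic in the $1/\xi_i$. We integrate it by the factorization method of Reyman and Semenov-Tian-Shansky [20].

Put $A=g(\log d)g^{-1}$, so that $[A,L]=0$, and expand $A=\sum_{n\in\mathbb Z}A_{(n)}z^n$ on $|z|=R$. Split it as $A=A^{\rm in}+A^{\rm out}$, where
$$A^{\rm in}=A_{(0)}^-+\tfrac12A_{(0)}^0+\sum_{n\ge1}A_{(n)}z^n .$$
Then $A^{\rm in}(0)\in\mathfrak b_-$ and $A^{\rm out}(\infty)\in\mathfrak b_+$. We have $\delta\Phi=\oint(A,\delta L)\,dz/2\pi\mathrm iz$, and (1) then gives $\nabla_j\Phi=A^{\rm in}(z_j)$.

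The function $[A^{\rm in},L]=-[A^{\rm out},L]$ extends to a rational function that satisfies (R) and has residues $z_j[A^{\rm in}(z_j),S_j]$. Torus invariance of $\Phi$ gives $\dot\nu=0$, so $\dot L$ satisfies (R) as well. Therefore
$$\dot L=[A^{\rm in},L]=-[A^{\rm out},L].$$

Along the flow, solve $\dot D_t=A_t^{\rm in}D_t$ and $\dot G_t=-A_t^{\rm out}G_t$, with $D_0=G_0=1$. The function $D_t$ is holomorphic inside the circle, with $D_t(0)\in B_-$. The function $G_t$ is holomorphic outside, with $G_t(\infty)\in B_+$.

Both conjugate the initial Lax matrix to $L_t$. Thus $\Gamma$ is conserved and $A_t=G_tAG_t^{-1}$, where $A$ is the initial value. This gives $\frac{\mathrm d}{\mathrm dt}(G_t^{-1}D_t)=A\,G_t^{-1}D_t$, and at $t=1$ we obtain
$$D:=D_1=G_1\,g\,d\,g^{-1}.\tag{16}$$

The right side continues $D$ meromorphically to the rest of the sphere, so $D$ is rational. If two such matrices have the same $g$ and $d$, their ratio is holomorphic on the sphere. It is then a constant in $B_+\cap B_-$. We have proved:

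**Theorem 3.** *Conjugation by $Q$ preserves the filtration of $\mathcal W$, coefficient by coefficient in the $1/\xi_i$. Its classical limit converges for large $\xi_i$ near every point with regular $\nu$, and it is the canonical map*
$$\tilde L(z)D(z)=D(z)L(z),\qquad\tilde S_j=D(z_j)S_jD(z_j)^{-1}.$$
*The Darboux matrix $D$ is rational. It is determined, up to a constant left factor in the torus, by two conditions:*

1. *$D$ is holomorphic for $|z|\le R$, and $D(0)\in B_-$;*
2. *$Dg\,d^{-1}$ is holomorphic for $|z|\ge R$, including the points $\xi_i$ and $\infty$, and its value at $\infty$ lies in $B_+$.*

*These maps commute and preserve the spectral invariants. Their interpolating Hamiltonian (15) has the spectrality property $\xi_i\,\partial\Phi/\partial\xi_i=(\lambda_i,\nu-\Gamma(\xi_i))$.*

Finally, take $\mathfrak g=\mathfrak{sl}_2$, $\theta=0$, $\lambda=\alpha/2$ and $Q=Q_\lambda(\xi)Q_\lambda(\xi')^{-1}$. Up to a scalar, $d=\operatorname{diag}(1-z/\xi',\,1-z/\xi)$. By (16), $D$ is then proportional to a matrix polynomial of degree one, with lower triangular constant term and upper triangular leading term. It has rank one at $\xi$ and $\xi'$, and its kernels there are eigenvectors of $L$. In the gauge of [3] this says that
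$$\zeta^{-1}\,\zeta^{-\sigma_3/2}D(\zeta^2)\,\zeta^{\sigma_3/2}=\zeta^{-1}\hat A+\hat B+\zeta\hat C ,$$
with $\hat A,\hat C$ diagonal, $\hat B$ off-diagonal, and the spectrality conditions imposed at $\pm\sqrt\xi$ and $\pm\sqrt{\xi'}$.

These are exactly the conditions that define the Darboux matrix of [3]. Its two free constants amount to a diagonal left factor, which the flow fixes up to a scalar. So the Bäcklund transformation of Ragnisco and Zullo, on the sheets selected by $\Gamma(\infty)=\nu$, is the classical limit of conjugation by $Y(\xi)Y(\xi')^{-1}$.

Several questions remain open. Our classical limit is a statement about symbols near $\xi=\infty$, and we have not proved an operator-norm estimate at large spin. We have not examined resonant weights, where (6) has poles. It would also be interesting to find a product like (7) for the elliptic magnet.
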